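\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Real}{\mathbb R}
\newcommand{\Int}{\mathbb Z}
\newcommand{\Net}{\mathbb N}
\newcommand{\Trop}{\mathbb T}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hC}{\widehat C}
\newcommand{\hD}{\widehat D}
\newcommand{\pSkip}{\vskip 1.5mm \noindent}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Semigroup Identities of Matrices over Commutative Semirings]
{Semigroup Identities in the Monoid \\ of Matrices over a Commutative Semiring}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Semigroup Identity, Commutative Semiring, Tropical Matrix,
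Weighted Automaton}

\begin{abstract}
We determine the commutative semirings $S$ over which matrices satisfy
nontrivial semigroup identities. If the upper triangular $2\times 2$ matrices
over $S$ satisfy such an identity, then so does the full matrix monoid $M_n(S)$
for every $n$. This happens exactly when, for some $r$, the semiring satisfies
$$\sum_{0\le i\le 3r,\ i\ne r}x^iy^{3r-i}\ =\sum_{0\le i\le 3r,\ i\ne 2r}x^iy^{3r-i}\ .$$
In that case three substitutions turn any two-letter identity of $n\times n$
tropical matrices into an identity of $M_n(S)$.
\end{abstract}

\maketitle

\section*{Introduction}

Whether matrix multiplication obeys any law besides associativity depends on
the scalars. Over a finite semiring it does, for trivial reasons. Over the
integers or an infinite field it does not, even on the monoid $U_2$ of upper
triangular $2\times2$ matrices \cite{GM,Kam}. A recent account of the subject
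is \cite{HLV}.

The tropical semiring $\Trop=(\Real\cup\{-\infty\},\max,+)$ lies between these
extremes. Izhakian and Margolis \cite{IMar} found identities for $U_2(\Trop)$
and $M_2(\Trop)$, and conjectured that every $M_n(\Trop)$ has one. Their
evidence was the case of dimension two, together with the polynomial growth of
finitely generated semigroups of tropical matrices (see \cite{AP}). After work
on triangular matrices \cite{Izh,Okn} and on dimension three \cite{Shi}, the
conjecture was proved by Izhakian and Merlet \cite{IMer}, who then carried the
result over to the supertropical semiring \cite{IMer2}. To our knowledge, no
criterion for a general semiring was known.

In this paper we answer the question for all commutative semirings. \pSkip
\textbf{Theorem \ref{thm:main}:} \emph{For a commutative semiring $S$ the
following are equivalent.
\begin{enumerate}
\item $M_n(S)$ satisfies a nontrivial semigroup identity for every $n$.
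\item $U_2(S)$ satisfies a nontrivial semigroup identity.
\item There is an $L$ such that, for any $A,B\in U_2(S)$, two of the $2^L$
products of length $L$ in $A$ and $B$ coincide.
\item For some $r\ge1$, the semiring $S$ satisfies the identity
\begin{equation}\label{eq:standard}
\sum_{0\le i\le 3r,\ i\ne r}x^iy^{3r-i}\ =\sum_{0\le i\le 3r,\ i\ne 2r}x^iy^{3r-i}\ .
\end{equation}
\end{enumerate}}
\pSkip
Thus dimension two always decides all dimensions. A polynomial bound on growth
also suffices, by (iii), provided it is independent of the generators;
Example~\ref{ex:growth} shows that this proviso is needed. Condition (iv) is a
weak form of the Frobenius property $(x+y)^3=x^3+y^3$ of $\Trop$.

The main work is to prove (i). We do so with identities that have the same
shape over every semiring. \pSkip
\textbf{Theorem \ref{thm:transfer}:} \emph{Let $u=v$ be a nontrivial two-letter
identity of $M_n(\Trop)$, and let $S$ satisfy {\rm(iii)} or {\rm(iv)}. For
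suitable $T,T',N$, and with
$$u_1=u^Tvu^T,\qquad v_1=u^{2T+1},\qquad
u_2=u_1^{2T'+1},\qquad v_2=u_1^{T'}v_1u_1^{T'},$$
the monoid $M_n(S)$ satisfies the nontrivial identity
$\ u_2^{2N}\,v_2\,u_2^{N}=u_2^{N}\,v_2\,u_2^{2N}$.}
\pSkip

An entry of a matrix product is a sum over walks. Over $\Trop$ only the
heaviest walk counts. Over a general semiring every walk counts, with its
multiplicity, and there is no order, cancellation or rank to work with. We
proceed in two steps. By rearranging walks, we first show that each of $u_2$
and $v_2$ is an additive summand of the other. Their difference then lies in an
Abelian group of bounded exponent, where it is handled by counting walks modulo
an integer.

The theorem of \cite{IMer} is the one substantial result that we use, and we do
not reprove it. The idea of lifting a tropical identity to another semiring is
due to \cite{IMer2}, and the reading of tropical identities through Newton
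polytopes follows \cite{DJK,JT}.

As applications we obtain identities for the semirings that record the $h$
largest weights of walks and count the walks attaining them. We also treat all
semifields and the semirings of ideals of Noetherian local rings, and prove a
dichotomy for weighted automata.

\section{Collapsing Semirings}

Throughout, $S$ is a commutative semiring with $0$ and $1$, and $0s=0$ for all
$s\in S$. For a natural number $m$ we write $ms$ for the sum of $m$ copies of
$s$.

\subsection{Flat forms}

For $I\subseteq\{0,\dots,\ell\}$, the \textbf{flat form} of degree $\ell$ with
support $I$ is
$$f_I(x,y)=\sum_{i\in I}x^iy^{\ell-i}.$$

\begin{definition}
Let $\ell\ge1$. The semiring $S$ is \textbf{$\ell$-collapsing} if for all
$x,y\in S$ there are distinct $I,J\subseteq\{0,\dots,\ell\}$, which may depend
on $x$ and $y$, such that $f_I(x,y)=f_J(x,y)$. It is \textbf{collapsing} if it
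is $\ell$-collapsing for some $\ell$.
\end{definition}

The name is borrowed from the collapsing groups of Semple and Shalev \cite{SS}.
In the rest of this section $S$ is $\ell$-collapsing. We attach to $\ell$ the
constants
\begin{equation}\label{eq:const}
m=(2^{\ell+1})!\,,\qquad k=(\ell+1)^m,\qquad p=(m^\ell)!\ .
\end{equation}

\begin{lemma}\label{lem:torsion}
$2ms=ms$ for every $s\in S$.
\end{lemma}

\begin{proof}
The elements $f_I(1+1,1)$ are the images in $S$ of the integers
$0,1,\dots,2^{\ell+1}-1$. So two integers $0\le e<e'<2^{\ell+1}$ have the same
image. Since $m\ge e$ and $e'-e$ divides $m$, so do $m$ and $2m$.
\end{proof}

\subsection{Absorption}

Write $s\preceq t$ if $t=s+s'$ for some $s'\in S$. This preorder is compatible
with addition and multiplication, and we extend it entrywise to matrices. It
need not be antisymmetric.

\begin{definition}
An element $t$ \textbf{absorbs} $s$ if $ms\preceq t$. By
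Lemma~\ref{lem:torsion}, this is the same as $t+ms=t$.
\end{definition}

\begin{remark}\label{rmk:group}
If $t$ absorbs $s$ and $ct\preceq t'$, then $t'$ absorbs $cs$. The elements
absorbed by a fixed $t$ form an additive submonoid of $S$, on which the relation
$t+s=t+s'$ is a congruence. We denote the quotient by $G_t$, and the class of
$s$ by $[s]$. Since $m[s]=[0]$, the monoid $G_t$ is an Abelian group of exponent
dividing $m$.
\end{remark}

The collapsing property is used only through Lemma~\ref{lem:torsion} and the
next two lemmas.

\begin{lemma}\label{lem:middle}
For all $x,y\in S$, the element $\sum_{0<|j|\le k}x^{k+j}y^{k-j}$ absorbs
$x^ky^k$.
\end{lemma}

\begin{proof}
Put $z_j=x^{k+j}y^{k-j}$, and let $d=(\ell+1)^e$ with $0\le e<m$. There are
$I\neq J$ with $f_I(x^d,y^d)=f_J(x^d,y^d)$, and we may assume that some $i_0$
lies in $I\setminus J$. Multiplying by $x^{k-di_0}y^{k-d(\ell-i_0)}$ gives
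$$z_0\ \preceq\ \sum_{i\in I}z_{d(i-i_0)}=\sum_{i\in J}z_{d(i-i_0)}
\ \preceq\sum_{d\le|j|<(\ell+1)d}z_j\ .$$
The $m$ ranges of $j$ obtained in this way are disjoint and lie in
$0<|j|\le k$. Adding the $m$ inequalities proves the lemma.
\end{proof}

\begin{lemma}\label{lem:period}
If $t$ absorbs $cx^iy^{3p-i}$ for all $0\le i\le 3p$, then
$[cx^{2p}y^p]=[cx^py^{2p}]$ in $G_t$.
\end{lemma}

\begin{proof}
Choose $I\ne J$ with $f_I(x,y)=f_J(x,y)$, and let
$$D=\sum_{i\in I}\lambda^i-\sum_{i\in J}\lambda^i\ \in\ (\Int/m\Int)[\lambda].$$
The leading coefficient of $D$ is $\pm1$, so the quotient ring by $(D)$ has at
most $m^\ell$ elements, and $\lambda^p$ is idempotent in it. Hence
$\lambda^{2p}-\lambda^p=DE$ with $\deg E\le 2p$.

Let $\varphi$ be the linear map from the polynomials of degree at most $3p$ to
$G_t$ given by $\varphi(\lambda^i)=[cx^iy^{3p-i}]$. For $0\le j\le 2p$, multiply
the equality $f_I(x,y)=f_J(x,y)$ by $cx^jy^{3p-\ell-j}$, which is possible as
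$p\ge\ell$. This shows that $\varphi(\lambda^jD)=0$. Therefore
$\varphi(\lambda^{2p}-\lambda^p)=0$.
\end{proof}

\begin{proposition}\label{prop:standard}
A commutative semiring is collapsing if and only if it satisfies
\eqref{eq:standard} for some $r\ge1$.
\end{proposition}

\begin{proof}
The two sides of \eqref{eq:standard} are distinct flat forms, which gives one
direction. Conversely, let $S$ be $\ell$-collapsing, and let $r$ be a multiple
of $p$ with $r\ge p+k(k+1)^2$. Put $z_i=x^iy^{3r-i}$ and
$t=\sum_{i\ne r,2r}z_i$.

Let $r-p\le i\le 2r+p$. The three sets $\{i+dj: 0<|j|\le k\}$, for
$d=1,\ k+1,\ (k+1)^2$, are disjoint subsets of $\{0,\dots,3r\}$. One of them
avoids both $r$ and $2r$. By Lemma~\ref{lem:middle} for the corresponding pair
$x^d,y^d$, and Remark~\ref{rmk:group}, $t$ absorbs $z_i$.
Lemma~\ref{lem:period} now gives $[z_r]=[z_{r+p}]=\dots=[z_{2r}]$ in $G_t$. So
$t+z_r=t+z_{2r}$, which is \eqref{eq:standard}.
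\end{proof}

\section{The Monoid $M_n(S)$}

\subsection{Matrices and walks}\label{sec:walks}

Consider the digraph on the nodes $1,\dots,n$ which has, for each ordered pair
$(i,j)$, one arc labeled $a$ and one arc labeled $b$ from $i$ to $j$. For a word
$w\in\{a,b\}^+$, a \textbf{$w$-walk} is a walk whose labels spell $w$. The
\textbf{content} of a walk is the vector in $\Net^{2n^2}$ that counts the
occurrences of each arc.

Matrices $A,B\in M_n(S)$ give the two arcs from $i$ to $j$ the weights $A_{ij}$
and $B_{ij}$. The \textbf{weight} $\wt(\gamma)$ of a walk is the product of the
weights of its arcs. As $S$ is commutative, it depends only on the content. The
entry $w(A,B)_{ij}$ is the sum of the weights of all $w$-walks from $i$ to $j$.

\subsection{Rearrangements of walks}

In this subsection $\Gamma$ is any finite digraph on $n$ nodes, with loops and
parallel arcs allowed. We write $|\gamma|$ for the number of arcs of a walk. A
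\textbf{path} is a walk with no repeated node. A \textbf{simple cycle} is a
nonempty closed walk with no repeated node other than its base point; rotations
of a simple cycle are regarded as different simple cycles. A
\textbf{rearrangement} of a walk is a walk with the same endpoints and the same
multiset of arcs.

We use the standard decomposition familiar from Parikh's theorem \cite{Par}.
Read a walk $\gamma$ arc by arc, maintaining a path. Whenever the new arc returns
to a node of the path, erase the simple cycle that it closes. Let $\pi(\gamma)$
be the final path, and $e_C(\gamma)$ the number of times the simple cycle $C$ was
erased. The multiset of arcs of $\gamma$ is $\pi(\gamma)+\sum_Ce_C(\gamma)C$.

\begin{lemma}\label{lem:euler}
Let $(e_C)$ be nonnegative integers with the same support as $(e_C(\gamma))$.
Then $\pi(\gamma)+\sum_Ce_CC$ is the multiset of arcs of a walk with the same
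endpoints as $\gamma$.
\end{lemma}

\begin{proof}
This multiset involves the same arcs as $\gamma$, so it is connected. At each
node it has the same difference of out-degree and in-degree as $\gamma$. Apply
Euler's theorem.
\end{proof}

Fix a multiple $q\ge2$ of $n!$. For a simple cycle $C$, let $\hC=C^{q/|C|}$, a
closed walk of length $q$. We number the arcs of a walk of length $2T+1$ by the
\textbf{positions} $-T,\dots,T$. Its \textbf{core} is the subwalk in positions
$-2q,\dots,2q$.

\begin{lemma}\label{lem:runs}
For each $k\ge1$ there is a $T_0$ with the following property. Every walk
$\gamma$ in $\Gamma$ of length $2T+1$, where $T\ge T_0$, has a rearrangement
$$\alpha\ \hC^{\,kd}\ \mu\ \hD^{\,kd}\ \beta,\qquad |\mu|\le d,$$
for some simple cycles $C,D$ and some integer $d$, in which $\mu$ covers the
positions $-2q,\dots,2q$ and agrees with $\gamma$ there.
\end{lemma}

\begin{proof}
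Let $c$ be the number of simple cycles, and put $c'=n+cq$. We first show that
every walk $\delta$ has a rearrangement
\begin{equation}\label{eq:sorted}
\delta_0\,\hC_1^{\,g_1}\,\delta_1\cdots\hC_h^{\,g_h}\,\delta_h,
\qquad h\le c,\quad \sum_i|\delta_i|\le c'.
\end{equation}
For each $C$ with $e_C(\delta)>0$ write $e_C(\delta)=e_C+g_C\,q/|C|$, where
$1\le e_C\le q/|C|$ and $g_C\ge0$. By Lemma~\ref{lem:euler} there is a walk with
the endpoints of $\delta$ and with arcs $\pi(\delta)+\sum e_CC$. Its length is at
most $c'$, and it visits the base point of each such $C$. Inserting
$\hC^{\,g_C}$ there gives \eqref{eq:sorted}.

Now define
$$K_0=1,\qquad d_s=4q+1+2c'+2cqK_s,\qquad K_{s+1}=kd_s,$$
and $T_0=2q+c'+cqK_{2c+1}$. Bring the parts of $\gamma$ to the left and to the
right of the core into the form \eqref{eq:sorted}, separately. Each part has
length $T-2q$, so it has an exponent $g_i\ge K_{2c+1}$. There are at most $2c$
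exponents in all. Hence for some $0\le s\le 2c$ none of them lies in the
interval $[K_s,K_{s+1})$.

Take the last power with exponent at least $K_{s+1}$ on the left, and the first
such power on the right. Let $\mu$ be the subwalk between them. All exponents
inside $\mu$ are less than $K_s$, so $|\mu|\le d_s$. The lemma follows with
$d=d_s$, the surplus copies of the two cycles being put into $\alpha$ and
$\beta$.
\end{proof}

\section{Semigroup Identities on $M_n(S)$}

\subsection{Semigroup identities}

A semigroup identity $u=v$ is \textbf{nontrivial} if $u$ and $v$ are different
words. A semigroup that satisfies a nontrivial identity satisfies one in the two
letters $a,b$ with sides of equal length. Indeed, substituting $ab^i$ for the
$i$th variable gives a nontrivial two-letter identity $u=v$. If $|u|<|v|$, pass
to $ucv=vcu$, where the letter $c$ differs from letter number $|u|+1$ of $v$.

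We use the following theorem.

\begin{theorem}[{Izhakian and Merlet \cite[Theorem 3.7]{IMer}}]\label{thm:IM}
For every $n$, the monoid $M_n(\Trop)$ satisfies a nontrivial semigroup identity.
\end{theorem}

\subsection{The submonoid of triangular matrices}

\begin{lemma}\label{lem:triangular}
Suppose that for any $A,B\in U_2(S)$ two different words of length $\ell+1$ take
the same value at $(A,B)$. Then $S$ is $\ell$-collapsing.
\end{lemma}

\begin{proof}
Given $x,y\in S$, take
$$A=\begin{pmatrix}x&1\\0&y\end{pmatrix},\qquad
B=\begin{pmatrix}x&0\\0&y\end{pmatrix}.$$
For $w=w_0w_1\cdots w_\ell$ we have $w(A,B)_{12}=f_I(x,y)$, where
$I=\{i:w_i=a\}$.
\end{proof}

\subsection{An inequality in $M_n(S)$}

Let $u=v$ be a two-letter identity of $M_n(\Trop)$. Let $\Gamma$ be the digraph
on $1,\dots,n$ whose arcs from $i$ to $j$ are the $u$-walks from $i$ to $j$. A
walk of length $s$ in $\Gamma$ is the same thing as a $u^s$-walk.

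A $u$-walk need not have the content of any $v$-walk. The next lemma shows that
this defect disappears on a suitable power of a cycle.

\begin{lemma}\label{lem:exchange}
There is a multiple $q\ge2$ of $n!$ such that, for every simple cycle $C$ of
$\Gamma$ and every $1\le s\le q$, some $u^{s-1}vu^{q-s}$-walk has the same
endpoints and the same content as $\hC=C^{q/|C|}$.
\end{lemma}

\begin{proof}
Fix $i,j$, and evaluate $u=v$ on tropical matrices with real entries. We see that
every linear functional has the same maximum on the contents of the $u$-walks
from $i$ to $j$ as on the contents of the $v$-walks from $i$ to $j$. So these two
finite sets have the same convex hull $P_{ij}$, and each vertex of $P_{ij}$
belongs to both sets.

The content of each arc of $\Gamma$ from $i$ to $j$ is a convex combination, with
rational coefficients, of the vertices of $P_{ij}$. Choose one such combination
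for each arc, let $\rho$ be a common denominator of all the coefficients, and
put $q=2\rho\,n!$. Each arc of $C$ occurs $q/|C|$ times in $\hC$, and this is a
multiple of $\rho$. Replace these occurrences by parallel arcs whose contents are
vertices, in the chosen proportions. The total content is unchanged. Finally,
replace the $s$th arc of the new walk by a $v$-walk with the same endpoints and
content.
\end{proof}

\begin{proposition}\label{prop:ineq}
There is a $T$, depending only on $n,\ell,u,v$, such that
$$u^{2T+1}(A,B)\ \preceq\ (u^Tvu^T)(A,B)$$
for every $\ell$-collapsing $S$ and all $A,B\in M_n(S)$.
\end{proposition}

\begin{proof}
Take $q$ from Lemma~\ref{lem:exchange}, $k$ from \eqref{eq:const}, and $T=T_0$
from Lemma~\ref{lem:runs}. Fix an entry of the two matrices; all walks of length
$2T+1$ below have the corresponding endpoints. Let $R$ be the entry on the right,
that is, the sum of the weights of the $u^Tvu^T$-walks. We view such a walk as a
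sequence of $2T+1$ arcs, with a $v$-walk in position $0$ and arcs of $\Gamma$
elsewhere.

Suppose that position $0$ of a walk in $\Gamma$ lies in a subwalk of the form
$\hC$. Applying Lemma~\ref{lem:exchange} to this subwalk gives a $u^Tvu^T$-walk,
which we call a \textbf{conversion} of the given walk. It has the same weight, and
the same arcs in all positions $s$ with $|s|\ge q$.

Call a walk of length $2T+1$ in $\Gamma$ \textbf{plain} if its core is a subwalk
of a power of a simple cycle. The entry on the left is $R_1+R_2$, where $R_1$ is
the sum of the weights of the plain walks and $R_2$ is the sum for the others.

\pSkip\emph{Plain walks.} Positions $0,\dots,q-1$ of a plain walk form a subwalk
$\hC$, so the walk has a conversion. Its core has period $q$, and is therefore
determined by the positions $q,\dots,2q-1$, which conversion does not change.
Hence different plain walks have different conversions, and $R=R_1+R'$ for some
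$R'\in S$.

\pSkip\emph{The other walks.} Let $\gamma$ be a walk that is not plain. We claim
that $R$ absorbs $\wt(\gamma)$. Take the rearrangement of $\gamma$ given by
Lemma~\ref{lem:runs}, and put
$$\gamma_j=\alpha\ \hC^{\,(k+j)d}\ \mu\ \hD^{\,(k-j)d}\ \beta,\qquad -k\le j\le k.$$
These walks all have length $2T+1$. In $\gamma_0$ the subwalk $\mu$ covers
position $0$, so its positions $s$ satisfy $|s|<d$. In $\gamma_j$ it is shifted by
$qdj$. Thus for $j\ne0$ its positions satisfy
\begin{equation}\label{eq:far}
|s|>(q-1)d\ge d>q.
\end{equation}
Position $0$ of $\gamma_j$ lies in the displayed power of $\hC$ when $j>0$, and in
that of $\hD$ when $j<0$. So each $\gamma_j$ with $j\neq0$ has a conversion
$\gamma_j'$.

These $2k$ conversions are distinct. Indeed, let $j<j'$ be nonzero, and consider
the positions occupied by $\mu$ in $\gamma_j$. In $\gamma_{j'}$ they lie inside
the displayed power of $\hC$, since $qd(j'-j)\ge|\mu|$. By \eqref{eq:far}, neither
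conversion changes them. So $\gamma_j'=\gamma_{j'}'$ would make $\mu$ a subwalk of
a power of $C$. This is impossible, because $\mu$ contains the core of $\gamma$.

Put $x=\wt(\hC)^d$, $y=\wt(\hD)^d$ and $c=\wt(\alpha)\wt(\mu)\wt(\beta)$. We have
shown that
$$c\sum_{0<|j|\le k}x^{k+j}y^{k-j}=\sum_{0<|j|\le k}\wt(\gamma_j')\ \preceq\ R.$$
By Lemma~\ref{lem:middle}, $R$ absorbs $cx^ky^k=\wt(\gamma)$, as claimed.

\pSkip
It follows that $R$ absorbs $R_2$. Hence
$R_1+R_2\preceq R_1+R'+mR_2=R+mR_2=R$.
\end{proof}

\subsection{A semigroup identity on $M_n(S)$}

The next proposition compensates for the failure of antisymmetry of $\preceq$.

\begin{proposition}\label{prop:shift}
There is an $N\ge1$, depending only on $n$ and $\ell$, with the following property.
If $S$ is $\ell$-collapsing and $X,Y\in M_n(S)$ satisfy $X\preceq Y\preceq X$, then
$$X^{2N}\,Y\,X^N=X^N\,Y\,X^{2N}.$$
\end{proposition}

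\begin{proof}
We use walks in the complete digraph on $1,\dots,n$, with loops, where the arc
from $i$ to $j$ has weight $X_{ij}$.

\pSkip\emph{The choice of $N$.} Put $g=p\cdot n!$. Call two nonnegative integers
\emph{alike} if they are equal, or if both exceed $g$ and they are congruent
modulo $g$. The \textbf{type} of a walk $\gamma$ consists of the path
$\pi(\gamma)$ and the numbers $e_C(\gamma)$, taken up to being alike. There are
finitely many types, and the type of a walk determines its endpoints. When a walk
is extended by one arc, the new type depends only on the old type and the arc. Let
$H$ be the integer matrix, indexed by the types, which counts the arcs leading
from one type to another. Choose $N\geq 1$ with $H^{2N}\equiv H^N\pmod m$. If
$\nu_s(\tau)$ is the number of walks of length $s$ and type $\tau$, then
\begin{equation}\label{eq:count}
\nu_{2N}(\tau)\equiv\nu_N(\tau)\pmod m\qquad\text{for every }\tau.
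\end{equation}

\pSkip\emph{Reduction to a group.} Write $Y=X+P$ and $X=Y+Q$. Then $X=X+P+Q$, so
$X=X+mP+mQ$. Thus each entry of $X$ absorbs the corresponding entry of $P$. Fix
$i,j$, and put $t=(X^{3N+1})_{ij}$. By a \emph{pair} we mean a walk $\gamma$ from
$i$ to some node $i'$, together with a walk $\delta$ from some node $j'$ to $j$,
such that $|\gamma|+|\delta|=3N$. The \emph{value} of the pair is
$\wt(\gamma)P_{i'j'}\wt(\delta)$. Since $\wt(\gamma)X_{i'j'}\wt(\delta)\preceq t$,
the element $t$ absorbs the value of every pair. The two entries to be compared
are
$$t+(X^{2N}PX^N)_{ij}\qquad\text{and}\qquad t+(X^NPX^{2N})_{ij},$$
so we must show that $[(X^{2N}PX^N)_{ij}]=[(X^NPX^{2N})_{ij}]$ in $G_t$.

\pSkip\emph{Claim: the class of the value of a pair depends only on the types of
its two walks.} Take two pairs with the same types. List the numbers
$e_C(\gamma)$ and $e_C(\delta)$ of the first pair in one vector $e=(e_C)$, in
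which each simple cycle appears twice as an index. Let $e'$ be the vector of the
second pair. The two vectors have the same support, and
$\sum e_C|C|=\sum e'_C|C|$. For a vector $e''$ of nonnegative integers put
$$V(e'')=\wt(\pi(\gamma))\,P_{i'j'}\,\wt(\pi(\delta))\prod_C\wt(C)^{e''_C}.$$
The two pairs have values $V(e)$ and $V(e')$. Call $e''$ \emph{admissible} if it
has the same support as $e$ and $\sum e''_C|C|=\sum e_C|C|$. In that case
$V(e'')$ is the value of a pair, by Lemma~\ref{lem:euler}, and so is absorbed by
$t$.

Put $g_C=g/|C|$. The vector $e$ is admissible and has the following property:
\begin{equation}\label{eq:close}
\text{if $e_C\ne e'_C$, then both exceed $g$ and $g_C$ divides $e_C-e'_C$.}
\end{equation}
We prove that $[V(e)]=[V(e')]$ for every admissible $e$ with this property, by
induction on $\sum|e_C-e'_C|$. If $e\ne e'$, there are indices $C,D$ with
$e_C>e'_C$ and $e_D<e'_D$. Then $e_C>2g_C$ and $e_D>g_D$. Let
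$$x=\wt(C)^{n!/|C|},\qquad y=\wt(D)^{n!/|D|},$$
so that $x^p=\wt(C)^{g_C}$ and $y^p=\wt(D)^{g_D}$. Let $c$ be the value of $V$ at
the vector obtained from $e$ by lowering $e_C$ by $2g_C$ and $e_D$ by $g_D$. Then
$V(e)=cx^{2p}y^p$. The two lowered coordinates are still positive, so each of the
elements $cx^sy^{3p-s}$, $0\le s\le3p$, is the value of $V$ at an admissible
vector. Lemma~\ref{lem:period} gives $[V(e)]=[cx^py^{2p}]$. The element
$cx^py^{2p}$ corresponds to lowering $e_C$ by $g_C$ and raising $e_D$ by $g_D$.
This new vector is admissible, satisfies \eqref{eq:close}, and is closer to $e'$.
The claim follows.

\pSkip\emph{Counting.} Let $\theta(\tau,\sigma)\in G_t$ be the class of the values
of the pairs of types $\tau,\sigma$, or $0$ if there is no such pair. Then
\begin{align*}
[(X^{2N}PX^N)_{ij}]&=\sum_{\tau,\sigma}\nu_{2N}(\tau)\,\nu_N(\sigma)\,\theta(\tau,\sigma),\\
[(X^{N}PX^{2N})_{ij}]&=\sum_{\tau,\sigma}\nu_{N}(\tau)\,\nu_{2N}(\sigma)\,\theta(\tau,\sigma).
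\end{align*}
These are equal by \eqref{eq:count}, since the exponent of $G_t$ divides $m$.
\end{proof}

\begin{theorem}\label{thm:transfer}
Let $u=v$ be a nontrivial two-letter identity of $M_n(\Trop)$, and let $\ell\ge1$.
There are $T,T',N$ such that, with
$$u_1=u^Tvu^T,\qquad v_1=u^{2T+1},\qquad
u_2=u_1^{2T'+1},\qquad v_2=u_1^{T'}v_1u_1^{T'},$$
the identity
\begin{equation}\label{eq:identity}
u_2^{2N}\,v_2\,u_2^{N}=u_2^{N}\,v_2\,u_2^{2N}
\end{equation}
is nontrivial and holds in $M_n(S)$ for every $\ell$-collapsing $S$.
\end{theorem}

\begin{proof}
Evaluate all words at $A,B\in M_n(S)$. Choose $T$ by
Proposition~\ref{prop:ineq} for the identity $u=v$. Then $v_1\preceq u_1$, and
hence $v_2\preceq u_2$ for any $T'$. Now $u_1=v_1$ is also an identity of
$M_n(\Trop)$. Choose $T'$ by Proposition~\ref{prop:ineq} for this identity. Then
$u_2\preceq v_2$, and Proposition~\ref{prop:shift} gives \eqref{eq:identity}.

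The words $u$ and $v$ have the same length, as is seen on tropical scalar
matrices, and they are different. The same then holds for $u_1,v_1$ and for
$u_2,v_2$. The two sides of \eqref{eq:identity} begin with $u_2^Nu_2$ and
$u_2^Nv_2$, so they are different words.
\end{proof}

\begin{remark}
If $\preceq$ is antisymmetric, for instance if addition in $S$ is idempotent, then
$u_2=v_2$ is already an identity of $M_n(S)$.
\end{remark}

\begin{theorem}\label{thm:main}
For a commutative semiring $S$ the following are equivalent, and they hold if and
only if $S$ is collapsing.
\begin{enumerate}
\item $M_n(S)$ satisfies a nontrivial semigroup identity for every $n$.
\item $U_2(S)$ satisfies a nontrivial semigroup identity.
\item There is an $L$ such that, for any $A,B\in U_2(S)$, two of the $2^L$
products of length $L$ in $A$ and $B$ coincide.
\item $S$ satisfies \eqref{eq:standard} for some $r\ge1$.
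\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Taking a two-letter identity with sides of equal length
shows that (ii) implies (iii). Condition (iii) persists when $L$ is increased, so
it implies that $S$ is collapsing, by Lemma~\ref{lem:triangular}. A collapsing
semiring satisfies (i), by Theorems~\ref{thm:IM} and~\ref{thm:transfer}. Finally,
(iv) is equivalent to collapsing by Proposition~\ref{prop:standard}.
\end{proof}

\section{Walks, Ideals and Automata}

Theorem~\ref{thm:main} reduces a question about matrices of all sizes to one about
two scalars. We now answer that question for several classes of semirings.

\subsection{The heaviest walks}

Let $K$ be a finite commutative semiring, and $h\ge1$. Consider the finite formal
sums $\sum c_\xi\lambda^\xi$ with exponents $\xi\in\Real$ and coefficients
$c_\xi\in K$. They are added and multiplied as usual, except that a term is kept
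even when its coefficient is $0$. The $h$ terms with the largest exponents in a sum
or product depend only on the $h$ such terms of the arguments. Discarding all other
terms therefore defines a commutative semiring $\Trop_h(K)$. For $h=1$ and suitable
$K$, it contains the supertropical semiring of \cite{IMer2}, or the symmetrized
max-plus semiring of \cite{BCOQ}.

\begin{proposition}\label{prop:jets}
$\Trop_h(K)$ is collapsing.
\end{proposition}

\begin{proof}
Let $\ell\ge2h$. If $x$ or $y$ is the empty sum, then so is $x^hy^{\ell-h}$, and we
are done. If their leading exponents differ, then the leading exponents of the
elements $x^iy^{\ell-i}$ are strictly monotone in $i$. Omitting the element with
$i=h$ then does not change their sum.

Suppose that both have leading exponent $\xi$. The other exponents of $x$ and $y$
fall short of $\xi$ by at most $2h-2$ different positive amounts, which we call
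gaps. Each exponent of the untruncated product $x^iy^{\ell-i}$ is $\ell\xi$ minus a
sum of gaps. If this sum has $h$ or more summands, then deleting them one at a time
gives $h$ larger exponents. So the exponents of all the elements $f_I(x,y)$ lie in
one set of size at most $(2h)^h$. The number of these elements is thus bounded in
terms of $h$ and $|K|$, and it is less than $2^{\ell+1}$ for large $\ell$.
\end{proof}

\begin{corollary}
For all $n,h,e\ge1$ there are different words $w,w'\in\{a,b\}^+$ with the following
property. Take a finite digraph on $n$ nodes whose arcs have labels $a,b$ and real
weights, added along walks. Between any two nodes, the $h$ largest weights of
$w$-walks are the same as those of $w'$-walks. Each of these weights is attained by
equally many $w$-walks and $w'$-walks, or by two numbers of walks that are at least
$e$ and congruent modulo $e$.
\end{corollary}

\begin{proof}
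Apply Theorem~\ref{thm:main} to $\Trop_h(K)$, where $K$ is the quotient of $\Net$ by
the relation $e=2e$.
\end{proof}

\subsection{Semifields and semirings of ideals}

A \textbf{semifield} is a commutative semiring whose nonzero elements form a
multiplicative group.

\begin{corollary}
Let $S$ be a semifield and $n\ge2$. Then $M_n(S)$ satisfies a nontrivial identity if
and only if $S$ is a finite field or has idempotent addition.
\end{corollary}

\begin{proof}
Let $S$ be $\ell$-collapsing. If $m\ne0$ in $S$, then Lemma~\ref{lem:torsion} gives
$1+1=1$. Otherwise $S$ is a field. Each of its elements is a root of one of the
finitely many nonzero polynomials $f_I(\lambda,1)-f_J(\lambda,1)$, so $S$ is finite.

Conversely, finite semirings are collapsing. If addition is idempotent, then
$(x+y)(x^2+y^2)=(x+y)(x^2+xy+y^2)$, and $x+y=0$ only for $x=y=0$. Hence
$x^2+y^2=x^2+xy+y^2$.
\end{proof}

\begin{corollary}
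Let $S$ be the semiring of ideals of a commutative Noetherian local ring
$(R,\mathfrak m)$, and let $n\ge2$. Then $M_n(S)$ satisfies a nontrivial identity if
and only if $\dim R\le1$.
\end{corollary}

\begin{proof}
If $\dim R\le1$, there is an $\ell$ such that every ideal is generated by $\ell$
elements \cite[Chapter 3]{Sal}. For ideals $x,y$ put
$\mathfrak a=\sum_{i=0}^\ell x^iy^{\ell-i}$. The vector space
$\mathfrak a/\mathfrak m\mathfrak a$ has dimension at most $\ell$, so it is spanned by
the images of $\ell$ of the summands. By Nakayama's lemma the remaining summand can be
omitted. Thus $S$ is $\ell$-collapsing.

If $\dim R\ge2$, let $s,t$ be two members of a system of parameters. A homogeneous
polynomial that vanishes on a system of parameters has all its coefficients in
$\mathfrak m$ \cite[Theorem 14.5]{Mat}. So no monomial $s^it^{\ell-i}$ lies in the ideal
generated by the others of degree $\ell$. The ideals $f_I(sR,tR)$ are therefore
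pairwise distinct, for every $\ell$.
\end{proof}

\subsection{Weighted automata}

An automaton with $n$ states and weights in $S$ consists of a matrix in $M_n(S)$ for
each letter, a row vector and a column vector. Its value on a word is the
corresponding product. It \textbf{separates} two words if their values differ.

\begin{corollary}
Over any commutative semiring, either every two distinct nonempty words are separated
by an automaton with two states, or no fixed number of states suffices to separate all
pairs of distinct words in $\{a,b\}^+$.
\end{corollary}

\begin{proof}
Two words are separated by some automaton with $n$ states exactly when they do not form
an identity of $M_n(S)$. Apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Remarks and Open Problems}

Shneerson \cite{Shn} showed that a semigroup of polynomial growth may satisfy no
nontrivial identity. The same phenomenon occurs for matrix monoids, even over a
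semiring with one generator. So the uniformity in condition (iii) cannot be dropped.

\begin{example}\label{ex:growth}
View the polynomials in $\lambda$ over the Boolean semiring as finite subsets of $\Net$.
Call a set \emph{thin} if, for some $\ell$, it lies in a translate of
$\{0,2^\ell,2\cdot2^\ell,\dots,\ell\cdot2^\ell\}$. Subsets and translates of thin sets
are thin. Hence identifying all sets that are not thin is a congruence; let $S$ be the
quotient.

There are $O(r^2)$ thin subsets of $\{0,\dots,r\}$. Indeed, one with at least two
elements is determined by its least element, an $\ell$ with $2^\ell\le r$, and one of
$2^\ell$ patterns. So every finitely generated subsemigroup of every $M_n(S)$ has
polynomial growth. However, the flat forms of degree $\ell$ take distinct values at
$(\lambda^{2^\ell},1)$. Thus $S$ is not collapsing, and $U_2(S)$ satisfies no nontrivial
identity.
\end{example}

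The exponents in Theorem~\ref{thm:transfer} are computable, but very large. We have not
determined how the length of a shortest identity depends on $n$ and $\ell$.

Commutativity was used whenever a walk was rearranged. We do not know whether conditions
(i) and (ii) remain equivalent for noncommutative semirings. We also ask whether one can
decide if a finitely presented commutative semiring is collapsing.

\end{document}
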